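\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\ad}{ad}

\newcommand{\e}{\varepsilon}
\newcommand{\K}{{\mathcal K}}
\newcommand{\p}{\partial}
\newcommand{\s}{{\rm Symb}}
\newcommand{\T}{{T^\ast M}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Parity and the formal Berezin transform]
{Parity and the logarithm of a formal Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B = \exp \frac{1}{\nu}(\nu^2 X_2 + \nu^3 X_3 + \ldots)$ be the formal Berezin transform of a star product with separation of variables on a K\"ahler-Poisson manifold. Karabegov expressed the principal symbols of the operators $X_{2k+1}$ through an infinitesimal deformation of a formal symplectic groupoid. We derive his theorem from one commutation relation, satisfied by both $B$ and $B^{-1}$, by counting orders of differential operators. The same count gives the results on the operators $X_n$ that the original proof takes from earlier work. We also include a short construction of the deformed groupoid, so that the proof is self-contained.
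\end{abstract}

\maketitle

\section{Introduction}

Formal symplectic groupoids describe the semiclassical part of a star product (see \cite{CDF}, \cite{FSG}). A star product with separation of variables (see \cite{Sep}) is encoded by a single operator, its formal Berezin transform $B = \exp \frac{1}{\nu}X$, where $X = \nu^2 X_2 + \nu^3 X_3 + \ldots$. It is therefore natural to ask what the groupoid says about $X$.

In \cite{FSG} Karabegov proved that the orders of $X_{2k}$ and $X_{2k+1}$ are at most $2k$, and that the symbols of the operators $X_{2k}$ add up to a Hamiltonian $K$ which generates the source and target mappings. For pseudo-K\"ahler manifolds, he later obtained in \cite{Alg} the weaker statement that $X_n$ has order at most $n$ from a theorem of Gutt and Rawnsley \cite{GR}.

The main theorem of \cite{Inf} (Theorem 2 there and below) identifies the symbols of the operators $X_{2k+1}$ with an infinitesimal deformation of $K$. Its proof starts from the results of \cite{FSG}. It attaches a deformation groupoid to a pair of natural star products, computes the source and target mappings of this groupoid from the two Berezin transforms by solving a differential equation, and applies the outcome to a star product and its dual with $\nu$ replaced by $-\nu$.

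In this paper we prove the theorem without any of these steps. We expand a commutation relation for $B$ in powers of $\nu$ and sort the terms by the number $s$ of factors $X_i$ with odd $i$. Since $B^{-1}$ satisfies the same relation, the terms with even $s$ and those with odd $s$ cancel separately. Each odd factor lowers the bound on the order by one, so only $s=0$ and $s=1$ contribute to the leading symbols. This is the rule $\e^2=0$ of an infinitesimal deformation. The argument is given in Section \ref{S:log} and rests on the two elementary lemmas of Section \ref{S:ham}. Section \ref{S:grp}, which reproves Theorem 1 of \cite{Inf}, is needed only to state the result in terms of a groupoid.

The two theorems and the formulas of Proposition \ref{P:grp} are due to Karabegov. So are Lemma \ref{L:comm}, the use of double commutators with holomorphic and antiholomorphic functions, and the recursion and symmetry behind Lemma \ref{L:k} (see \cite{FSG}, \cite{Inf}). The symmetry between $B$ and $B^{-1}$ enters \cite{Inf} through the dual star product. Our contribution is to use it term by term, in (\ref{E:split}), so that one count of orders replaces both the construction in \cite{Inf} and the results imported from \cite{FSG}. None of the results just mentioned is assumed.

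\section{Formal Hamiltonians with separation of variables}\label{S:ham}

Let $M$ be a complex manifold. We write $\{x^i\} = \{z^k, \bar z^l\}$ for local complex coordinates and $\{\xi_i\} = \{\zeta_k, \bar\zeta_l\}$ for the dual fiber coordinates on $\T$. We set $\p_k = \p/\p z^k$, $\bar\p_l = \p/\p \bar z^l$, and sum over repeated indices. The letters $a$ and $b$ always stand for a local holomorphic and a local antiholomorphic function. A pair $(u,v)$ of local functions will be called {\it pure} if both are holomorphic or both are antiholomorphic.

Let $\e^2=0$. A {\it formal function} on $\T$ is a series $Q = Q_0 + Q_1 + \ldots$, where $Q_n$ is a homogeneous polynomial of degree $n$ in $\xi$ whose coefficients are smooth ${\mathbb C}[\e]$-valued functions. We put $EQ = Q_0$ and
\[
  H_P Q = \{P,Q\} = \frac{\p P}{\p \xi_i}\frac{\p Q}{\p x^i} - \frac{\p P}{\p x^i}\frac{\p Q}{\p \xi_i}.
\]
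In particular, $\{P,x^i\} = \p P/\p \xi_i$.

\begin{lemma}\label{L:pure}
Suppose that $P$ is homogeneous of degree $d \geq 2$ and that $\{\{P,u\},v\}=0$ for all pure pairs. Then $P=0$ if $d \geq 3$, and $P = \gamma^{lk}\zeta_k\bar\zeta_l$ for some tensor $\gamma^{lk}$ if $d=2$.
\end{lemma}
\begin{proof}
The pairs $(z^k,z^p)$ and $(\bar z^l, \bar z^q)$ show that $P$ has degree at most one in $\zeta$ and at most one in $\bar\zeta$.
\end{proof}

To a tensor $\gamma^{lk} = g^{lk} + \e h^{lk}$ we attach the local vector fields $D^k = \gamma^{lk}\bar\p_l$ and $\bar D^l = \gamma^{lk}\p_k$ and the bracket
\[
   \{f,f'\}_\gamma = \gamma^{lk}(\bar\p_l f\, \p_k f' - \bar\p_l f'\, \p_k f).
\]
The Jacobi identity for this bracket amounts to
\begin{equation}\label{E:jac}
    [D^k,D^p] = 0, \qquad [\bar D^l, \bar D^q]=0.
\end{equation}
If it holds, $g^{lk}$ is a K\"ahler-Poisson tensor and $\gamma^{lk}$ is called an {\it infinitesimal deformation} of it. No nondegeneracy is assumed.

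If $F = F_2 + F_3 + \ldots$, then the derivation $H_F$ raises degrees, so $e^{H_F}$ is a well-defined automorphism of the Poisson algebra of formal functions. Following \cite{Inf}, we let $\K[\e]$ be the set of all such $F$ that satisfy
\begin{equation}\label{E:k}
    \{e^{H_F}u, v\} = 0 \quad \mbox{for all pure pairs } (u,v).
\end{equation}
For $n \geq 2$, let $I_n$ be the set of tuples $(i_1,\ldots,i_m)$ of any length $m \geq 1$ with
\begin{equation}\label{E:in}
    i_j \geq 2 \quad \mbox{and} \quad i_1 + \ldots + i_m = n+m-1.
\end{equation}
This finite set consists of the tuple $(n)$ and of tuples with all entries less than $n$. The component of degree $n-2$ of (\ref{E:k}) is
\begin{equation}\label{E:rec}
   \{\{F_n,u\},v\} = - \sum_{I_n,\ m \geq 2} \frac{1}{m!} \{H_{F_{i_1}} \ldots H_{F_{i_m}} u, v\}.
\end{equation}

\begin{lemma}\label{L:k}
An element $F \in \K[\e]$ is determined by $F_2$ and is even in $\xi$. Moreover, $F_2 = \gamma^{lk}\zeta_k\bar\zeta_l$, where $\gamma^{lk}$ satisfies (\ref{E:jac}).
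\end{lemma}
\begin{proof}
By (\ref{E:rec}) and Lemma \ref{L:pure}, $F_2$ has the stated form, and each $F_n$ with $n \geq 3$ is determined by the preceding components.

Applying $e^{-H_F}$ to (\ref{E:k}) and exchanging $u$ and $v$ gives $\{e^{-H_F}u,v\}=0$. The substitution $\xi \mapsto -\xi$ reverses the sign of the bracket, so it turns this equation into (\ref{E:k}) for $F(x,-\xi)$. The latter function has the quadratic term $F_2$ and hence equals $F$.

Put $H = H_{F_2}$. As $F_3=0$, equations (\ref{E:rec}) for $n=2,3$ read $\{Hu,v\}=0$ and $\{H^2u,v\}=0$. Applying $H$ to the first one, we find $\{Hu,Hv\}=0$. Since $Hz^k = \gamma^{lk}\bar\zeta_l$ and $H\bar z^l = \gamma^{lk}\zeta_k$ are the symbols of $D^k$ and $\bar D^l$, this yields (\ref{E:jac}).
\end{proof}

\section{Deformation groupoids with separation of variables}\label{S:grp}

Fix a tensor $\gamma^{lk}$ satisfying (\ref{E:jac}). As in \cite{Inf}, we specify a deformation formal symplectic groupoid over $(M,\gamma^{lk})$ by its source and target mappings. These are $\e$-linear algebra homomorphisms $S,T$ from local functions on $M$ to formal functions on $\T$, compatible with restrictions, such that $ESf = ETf = f$ and the three expressions
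\begin{equation}\label{E:def}
\begin{gathered}
  \{Sf,Sf'\} - S\{f,f'\}_\gamma, \qquad \{Tf,Tf'\} + T\{f,f'\}_\gamma, \\
  \{Sf,Tf'\}
\end{gathered}
\end{equation}
vanish. The groupoid has {\it separation of variables} if $Sa=a$ and $Tb=b$.

\begin{proposition}\label{P:grp}
There is exactly one deformation groupoid with separation of variables over $(M,\gamma^{lk})$. Locally,
\begin{equation}\label{E:st}
   S = \exp(\zeta_k D^k), \qquad T = \exp(\bar\zeta_l \bar D^l).
\end{equation}
\end{proposition}
\begin{proof}
Note that $D^k = \{\cdot, z^k\}_\gamma$ and $\bar D^l = \{\bar z^l, \cdot\}_\gamma$. For such a groupoid, the brackets of $Sf$ and $Tf$ with $z^k = Sz^k$ and $\bar z^l = T\bar z^l$ are therefore
\begin{equation}\label{E:fib}
  \frac{\p Sf}{\p \zeta_k} = SD^kf, \quad \frac{\p Sf}{\p \bar\zeta_l} = 0, \quad
  \frac{\p Tf}{\p \zeta_k} = 0, \quad \frac{\p Tf}{\p \bar\zeta_l} = T\bar D^l f.
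\end{equation}
Together with $ESf=ETf=f$, this forces (\ref{E:st}).

Conversely, the mappings (\ref{E:st}) are homomorphisms with $ESf=ETf=f$, $Sa=a$, and $Tb=b$. They satisfy (\ref{E:fib}) because of (\ref{E:jac}). Let $\Psi(f,f')$ be one of the expressions (\ref{E:def}). The linear terms of (\ref{E:st}) give $E\Psi(f,f')=0$. Now $\p/\p\xi_i$ is a derivation of $\{\cdot,\cdot\}$, while $D^k$ and $\bar D^l$ are derivations of $\{\cdot,\cdot\}_\gamma$. Thus, by (\ref{E:fib}), each fiber derivative of $\Psi(f,f')$ is a sum of values of $\Psi$ on other pairs of functions. All Taylor coefficients of $\Psi(f,f')$ in $\xi$ therefore vanish. The local mappings agree on overlaps by uniqueness.
\end{proof}

\begin{theorem}\label{T:one}
The relation $F_2 = \gamma^{lk}\zeta_k\bar\zeta_l$ is a bijection between $\K[\e]$ and the set of infinitesimal deformations of K\"ahler-Poisson tensors on $M$. The function $F$ is even in $\xi$, and the deformation groupoid with separation of variables over $(M,\gamma^{lk})$ satisfies
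\begin{equation}\label{E:stf}
    S(ab) = a\, e^{H_F}b, \qquad T(ab) = b\, e^{H_F}a.
\end{equation}
\end{theorem}
\begin{proof}
In view of Lemma \ref{L:k}, it suffices to construct $F$ from $\gamma^{lk}$ on a chart, because the local solutions then agree on overlaps. The formal functions $\{y^i\} = \{Tz^k, S\bar z^l\}$ Poisson commute by Proposition \ref{P:grp}. We solve $e^{H_F}x^i = y^i$ degree by degree.

The choice $F_2 = \gamma^{lk}\zeta_k\bar\zeta_l$ solves it in degrees $0$ and $1$. Suppose that for $G = F_2 + \ldots + F_n$ the functions $w^i = e^{H_G}x^i$ agree with $y^i$ in degrees below $n$. Let $r^i$ be the component of degree $n$ of $y^i - w^i$. The component of degree $n-1$ of $\{y^i,y^j\} - \{w^i,w^j\} = 0$ says that $\p r^i/\p\xi_j = \p r^j/\p \xi_i$. Hence $r^i = \p F_{n+1}/\p\xi_i$ for $F_{n+1} = \xi_j r^j/(n+1)$. Adding $F_{n+1}$ to $G$ changes $w^i$ by $r^i$ plus terms of higher degree, which completes the step.

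The homomorphisms $e^{H_F}$ and $T$ now agree on polynomials in $z$. Their homogeneous components are differential operators, so $e^{H_F}a = Ta$ for every $a$. In the same way $e^{H_F}b = Sb$. This gives (\ref{E:stf}), and (\ref{E:k}) follows from $\{Sf,Tf'\}=0$.
\end{proof}

We say that $F$ {\it corresponds} to this groupoid.

\section{The logarithm of the formal Berezin transform}\label{S:log}

Let $\ast$ be a star product with separation of variables on a K\"ahler-Poisson manifold $(M,g^{lk})$. Thus $\ast$ is an associative $\nu$-linear product given by bidifferential operators,
\[
   f \ast f' = ff' + \nu g^{lk}\bar\p_l f\, \p_k f' + \ldots,
\]
for which $a \ast f = af$ and $f \ast b = bf$. Its formal Berezin transform is the formal differential operator $B = 1 + \nu g^{lk}\p_k\bar\p_l + \ldots$ such that $B(ab) = b \ast a$. We set
\[
    X = \nu \log B = \nu^2 X_2 + \nu^3 X_3 + \ldots,
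\]
so that $X_2 = g^{lk}\p_k\bar\p_l$. Functions will be identified with multiplication operators.

For a differential operator $A$ of order at most $d$, the symbol $\s_d(A)$ is obtained by replacing $\p/\p x^i$ with $\xi_i$ in the terms of order $d$. An operator of negative order is zero. If $A'$ has order at most $d'$, then $[A,A']$ has order at most $d+d'-1$ and
\begin{equation}\label{E:symb}
   \s_{d+d'-1}([A,A']) = \{\s_d(A), \s_{d'}(A')\}.
\end{equation}
A formal operator $N = \sum \nu^r N_r$ is {\it natural} if each $N_r$ has order at most $r$, and then $\sigma(N) = \sum \s_r(N_r)$.

\begin{lemma}\label{L:comm}
For every pure pair, $[BuB^{-1},v] = 0$ and $[B^{-1}uB,v]=0$.
\end{lemma}
\begin{proof}
For $f = a'b'$ with $a'$ holomorphic and $b'$ antiholomorphic, associativity gives
\[
   B(af) = b' \ast a' \ast a = (Bf) \ast a, \qquad B(bf) = b \ast b' \ast a' = b \ast (Bf).
\]
A differential operator is determined by its values on polynomials in $z,\bar z$, so $B(af) = (Bf)\ast a$ and $B(bf) = b \ast (Bf)$ for all $f$. Thus $BaB^{-1}$ and $b$ are right star multiplication operators, while $BbB^{-1}$ and $a$ are left ones. Left and right multiplications commute, which proves the first relation. To get the second, conjugate the first by $B^{-1}$ and exchange $u$ and $v$.
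\end{proof}

Fix a pure pair $(u,v)$. Let $A_{n,s}$ be the sum of the operators
\begin{equation}\label{E:term}
     \frac{1}{m!}\left[\ad(X_{i_1}) \ldots \ad(X_{i_m})\, u,\ v\right]
\end{equation}
over the tuples in $I_n$ that have exactly $s$ odd entries. We have $B^{\pm 1}uB^{\mp 1} = \exp(\pm\nu^{-1}\ad X)u$, and $(-1)^m = (-1)^{n-1}(-1)^s$ by (\ref{E:in}). The coefficients of $\nu^{n-1}$ in the two relations of Lemma \ref{L:comm} thus give $\sum_s A_{n,s}=0$ and $\sum_s (-1)^s A_{n,s} = 0$. Equivalently,
\begin{equation}\label{E:split}
    A_{n,0} + A_{n,2} + \ldots = 0, \qquad A_{n,1} + A_{n,3} + \ldots = 0.
\end{equation}
Put $d_n = n$ for even $n$ and $d_n = n-1$ for odd $n$.

\begin{proposition}\label{P:main}
The order of $X_n$ is at most $d_n$ for all $n \geq 2$, so that $X$ and $Y = \nu^2X_3 + \nu^4X_5 + \ldots$ are natural. The function $F = \sigma(X) + 2\e\,\sigma(Y)$ belongs to $\K[\e]$.
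\end{proposition}
\begin{proof}
If the order bound holds for $X_{i_1},\ldots,X_{i_m}$, then the term (\ref{E:term}) of $A_{n,s}$, which involves $m+1$ commutators, has order at most
\begin{equation}\label{E:count}
     (i_1 + \ldots + i_m - s) - (m+1) = n-2-s.
\end{equation}
Assume the bound for all indices less than $n$. Then (\ref{E:count}) applies to every term in (\ref{E:split}) except $[[X_n,u],v]$. This term occurs in the first equation if $n$ is even, and in the second, where $s \geq 1$, if $n$ is odd. In both cases its order is at most $d_n - 2$. If $X_n$ had order $d > d_n \geq 2$ on some open set, then (\ref{E:symb}) would give $\{\{\s_d(X_n),u\},v\}=0$ there for all pure pairs. Lemma \ref{L:pure} would then give $\s_d(X_n)=0$, a contradiction. The bound follows by induction.

Now (\ref{E:count}) applies to all terms, so $A_{n,s}$ has order at most $n-2-s$. Taking leading symbols in (\ref{E:split}), we get
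\[
    \s_{n-2}(A_{n,0}) = 0, \qquad \s_{n-3}(A_{n,1}) = 0.
\]
With $P_i = \s_{d_i}(X_i)$ we have
\[
    F = (P_2 + P_4 + \ldots) + 2\e(P_3 + P_5 + \ldots).
\]
Expanding the exponential and using (\ref{E:symb}) and $\e^2=0$, we conclude that
\begin{align*}
   \{e^{H_F}u,v\} &= \sum_{n \geq 2}\ \sum_{I_n} \frac{(2\e)^s}{m!}\{H_{P_{i_1}} \ldots H_{P_{i_m}}u, v\}\\
   &= \sum_{n \geq 2} \bigl(\s_{n-2}(A_{n,0}) + 2\e\, \s_{n-3}(A_{n,1})\bigr) = 0. \qedhere
\end{align*}
\end{proof}

It remains to read off the quadratic term of $F$.

\begin{theorem}\label{T:two}
Let $B = \exp\frac{1}{\nu}X$, $X = \nu^2X_2 + \nu^3X_3 + \ldots$, be the formal Berezin transform of any star product with separation of variables on a K\"ahler-Poisson manifold $(M,g^{lk})$. Then:
\begin{enumerate}
\item[(i)] the operators $X$ and $Y = \nu^2X_3 + \nu^4X_5 + \ldots$ are natural;
\item[(ii)] $X_3 = \frac{1}{2}h^{lk}\p_k\bar\p_l$ for a tensor $h^{lk}$ of type $(1,1)$, and $g^{lk} + \e h^{lk}$ is an infinitesimal deformation of $g^{lk}$;
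\item[(iii)] if $K + \e J \in \K[\e]$ corresponds to the deformation groupoid with separation of variables over $(M, g^{lk} + \e h^{lk})$, then
\[
     \sigma(X) = K \quad \mbox{and} \quad \sigma(Y) = \frac{1}{2}J.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is contained in Proposition \ref{P:main}. Since $Ba=a$ and $Bb=b$, the operator $X_3$ annihilates all local holomorphic and antiholomorphic functions. Its order is at most two, so it has the form stated in (ii), and $h^{lk}$ is a tensor because it is read from the symbol $\s_2(X_3)$. The element $F = \sigma(X) + 2\e\,\sigma(Y)$ of $\K[\e]$ thus has the quadratic term $(g^{lk} + \e h^{lk})\zeta_k\bar\zeta_l$. By Lemma \ref{L:k}, the tensor $g^{lk} + \e h^{lk}$ satisfies (\ref{E:jac}), and $F$ is the only element of $\K[\e]$ with this quadratic term. Hence $F = K + \e J$.
\end{proof}

{\it Remark.} The algorithm of \cite{Inf} for the symbols $\s_{2k}(X_{2k+1})$ is the recursion (\ref{E:rec}) started at $F_2 = (g^{lk} + \e h^{lk})\zeta_k\bar\zeta_l$. For pairs of coordinate functions, it gives all second derivatives of $F_n$ in $\zeta$ and all those in $\bar\zeta$. When $n \geq 3$, every coefficient of $F_n$ appears in one of these derivatives.

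\end{document}
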